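\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{A Short Proof of Exact Stability for Tur\'an's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far from $r$-partite can a $K_{r+1}$-free graph be if it has $n$ vertices and at least $m$ edges? Kor\'andi, Roberts and Scott showed that when $m$ is within $\delta_r n^2$ of the Tur\'an number, the answer is given by a pentagonal Tur\'an graph. We give a short, self-contained proof of their theorem. The proof also improves $\delta_r$ from $r^{-60}$ to $(100r)^{-2}$, which is best possible up to an absolute constant factor.
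\end{abstract}

\section{Introduction}

By Tur\'an's Theorem \cite{T41}, a $K_{r+1}$-free graph on $n$ vertices has at most as many edges as the \emph{Tur\'an graph} $T_r(n)$, the complete $r$-partite graph whose parts differ in size by at most one. We write $t_r(n)$ for this number of edges. Erd\H{o}s \cite{E66} and Simonovits \cite{S66} showed that the theorem is stable: a $K_{r+1}$-free graph with $t_r(n)-o(n^2)$ edges differs from $T_r(n)$ in only $o(n^2)$ pairs.

To make this quantitative, let $D_r(G)$ be the least number of edges whose deletion leaves $G$ $r$-partite, and suppose that $G$ is $K_{r+1}$-free with $t_r(n)-t$ edges. Brouwer \cite{B81} proved that $D_r(G)=0$ if $n\ge 2r+1$ and $t\le \floor{n/r}-2$. For general $t$ there is a clean bound due to F\"uredi.

\begin{thm}[\cite{F15}]\label{thm:furedi}
Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $D_r(G)\le t_r(n)-e(G)$.
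\end{thm}

When $t$ is small compared with $n^2$, Roberts and Scott \cite{RS18} improved this to $O_r(t^{3/2}/n)$, and Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP} found the correct leading constant. For $r=2$, Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS} had shown much earlier that blowups of $C_5$ are the worst case among triangle-free graphs with at least $n^2/5$ edges.

The corresponding construction for general $r$ is as follows. Split $n$ vertices into independent sets $X,Y_1,Y_2,Z_1,\dots,Z_r$. Join consecutive sets in the cyclic sequence $X,Y_1,Z_2,Z_1,Y_2$ completely, and join each of $Z_3,\dots,Z_r$ to all vertices outside it. The result is $K_{r+1}$-free. As in \cite{KRS}, it is called a \emph{pentagonal Tur\'an graph} if $|X|\le |Y_1|=|Y_2|\le |Z_i|$ for all $i$, and the $r$ sets
\[ X\cup Y_1\cup Z_1,\quad X\cup Y_2\cup Z_2,\quad Z_3,\ \dots,\ Z_r \]
all have size $\floor{(n+|X|)/r}$ or $\ceil{(n+|X|)/r}$. Taking $X=Y_1=Y_2=\emptyset$ gives $T_r(n)$.

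Confirming a conjecture from \cite{BCLLP}, Kor\'andi, Roberts and Scott \cite{KRS} proved the following theorem with $\delta_r=r^{-60}$. Our aim is to give a simpler proof.

\begin{thm}\label{thm:main}
Let $r\ge 2$ and $\delta_r=(100r)^{-2}$. For every $K_{r+1}$-free graph $G$ with $n$ vertices and at least $t_r(n)-\delta_r n^2$ edges, some $n$-vertex pentagonal Tur\'an graph $G^*$ satisfies $e(G^*)\ge e(G)$ and $D_r(G^*)\ge D_r(G)$.
\end{thm}

The proof in \cite{KRS} removes vertices of low degree and applies the Andr\'asfai--Erd\H{o}s--S\'os Theorem \cite{AES}. It treats very dense graphs separately using Brouwer's Theorem, and it relies on the Tutte--Berge formula and on an auxiliary near-optimal construction. None of these is needed here. The only earlier theorem we use is Theorem~\ref{thm:furedi}, whose proof takes a few lines and is included.

Section~\ref{sec:tools} outlines the argument and proves the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and in Section~\ref{sec:conclusion} we show that $\delta_r$ has the right order of magnitude.

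All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $\Gamma(v)$ for the neighborhood of a vertex $v$, and $G[S]$ for the subgraph induced by $S$. An edge is identified with the set of its two ends.

\section{Overview and tools}\label{sec:tools}

Fix a partition of $V(G)$ into $r$ parts. An edge inside a part is \emph{internal}, and a non-adjacent pair of vertices in different parts is \emph{missing}. The task is to show that many internal edges force many missing pairs.

We keep the starting point of \cite{KRS}, which in turn builds on \cite{EGS}. A vertex of maximum internal degree $\Delta$ forces $\Delta^2$ missing pairs in its neighborhood, and each edge in a matching of $k$ internal edges forces roughly $n/r$ missing pairs. One then compares $G$ with a pentagonal graph in which $|X|=k$ and $|Y_1|=|Y_2|=\Delta$. The difficulty is that these sets of missing pairs overlap, and the overlap has to be controlled exactly.

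Our way around this is to replace almost all of each part by one representative vertex, chosen by averaging. This is a form of Zykov's symmetrization \cite{Z49}; a clique of typical vertices is also used in \cite{BCLLP}. The representatives form a clique, so each matching edge fails to be joined to one of them, and this tells us in which part to look for its missing pairs. Any further non-adjacency to a representative is worth about $n/r$ missing pairs, which lets us ignore the vertex responsible for it. What remains is a simple check on two matching edges at a time.

We begin with F\"uredi's argument.

\begin{proof}[Proof of Theorem~\ref{thm:furedi}]
Let $W_0=V(G)$. For $i=1,\dots,r$, let $W_i$ be the neighborhood in $G[W_{i-1}]$ of a vertex of maximum degree in that graph (with $W_i=\emptyset$ if $W_{i-1}=\emptyset$), and put $U_i=W_{i-1}\setminus W_i$. As $G$ is $K_{r+1}$-free, $W_r=\emptyset$. The degrees in $G[W_{i-1}]$ of the vertices of $U_i$ add up to at most $|U_i||W_i|$. Summing over $i$ counts the edges inside the sets $U_i$ twice and all other edges once, so
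\[ e(G)+\sum_i e(G[U_i])\le \sum_{i<j}|U_i||U_j|\le t_r(n). \qedhere \]
\end{proof}

A \emph{transversal} of disjoint sets $A_1,\dots,A_p$ consists of one element from each. The next observation is folklore.

\begin{lem}\label{lem:transversal}
Let $A_1,\dots,A_p$ be disjoint nonempty finite sets, and let $F$ be a set of pairs, each joining two different sets $A_i$. If every transversal contains at least $\ell$ pairs from $F$, then $|F|\ge \ell\min_{i\ne j}|A_i||A_j|$.
\end{lem}
\begin{proof}
A uniformly random transversal contains a given pair between $A_i$ and $A_j$ with probability $1/(|A_i||A_j|)$. Now take expectations.
\end{proof}

We also need a crude form of a theorem of Chv\'atal and Hanson \cite{CH76}.

\begin{lem}\label{lem:matching}
A graph $H$ with maximum degree $\Delta$ and matching number $\nu$ has at most $\nu\max(\Delta,4\nu)$ edges.
\end{lem}
\begin{proof}
If $\Delta\le 2\nu$, then $e(H)\le 4\nu^2$, because the $2\nu$ vertices of a maximum matching cover all edges. Otherwise, delete a vertex of degree $\Delta$. This vertex has a neighbor outside any matching of size $\nu$, so the matching number drops, and we are done by induction on $\nu$.
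\end{proof}

Finally, we record the parameters of pentagonal Tur\'an graphs.

\begin{lem}\label{lem:pentagon}
For all integers $1\le x\le y\le n/(3r)$, there is an $n$-vertex pentagonal Tur\'an graph $G^*$ with
\[ e(G^*)=t_r(n+x)-xn+2xy-y^2 \qquad\text{and}\qquad D_r(G^*)\ge xy. \]
\end{lem}
\begin{proof}
Each part of $T_r(n+x)$ has at least $3y$ vertices. We can therefore write the parts as $X\cup Y_1\cup Z_1$, $X'\cup Y_2\cup Z_2$, $Z_3,\dots,Z_r$, where $|X|=|X'|=x$ and $|Y_1|=|Y_2|=y\le|Z_i|$ for all $i$. Delete the vertices of $X'$ and the edges between $X$ and $Y_2\cup Z_2$. If the second part has size $p$, this removes $x(n+x-p)+x(p-x)=xn$ edges. Then delete the $y^2$ edges between $Y_1$ and $Y_2$, and add the $2xy$ edges between $X$ and $Y_1\cup Y_2$. We obtain a pentagonal Tur\'an graph $G^*$ with the stated number of edges.

Every transversal of $X,Y_1,Y_2,Z_1,\dots,Z_r$ induces the join of $C_5$ and $K_{r-2}$, which is not $r$-colorable. So in any $r$-partition of $G^*$, every transversal contains an internal edge, and Lemma~\ref{lem:transversal} gives $D_r(G^*)\ge xy$.
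\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $s=n/r$, $t=t_r(n)-e(G)$ and $D=D_r(G)$. If $D=0$, we take $G^*=T_r(n)$. So by Theorem~\ref{thm:furedi} and our hypothesis, we may assume that
\[ 1\le D\le t \qquad\text{and}\qquad \sqrt t\le 0.01s. \]
Fix a partition $V_1\cup\dots\cup V_r$ of $V(G)$ with exactly $D$ internal edges. Let $n_i=|V_i|$, and let $m$ be the number of missing pairs, so that
\begin{equation}\label{eq:edges}
 e(G)=\sum_{i<j}n_in_j+D-m.
\end{equation}

\subsection{The candidate graph $G^*$}

The theorem follows from a lower bound on $m$.

\begin{prop}\label{prop:missing}
There are integers $1\le x\le y\le s/3$ with $xy\ge D$, and nonnegative integers $x_1,\dots,x_r$ with sum $x$, such that
\begin{equation}\label{eq:goal}
 m\ge y^2+\sum_j x_j(n_j-y)-\sum_{i<j}x_ix_j.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:missing}]
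Let $G^*$ be the graph given by Lemma~\ref{lem:pentagon}, so $D_r(G^*)\ge xy\ge D$. We have
\[ t_r(n+x)\ge\sum_{i<j}(n_i+x_i)(n_j+x_j)=\sum_{i<j}n_in_j+xn-\sum_jx_jn_j+\sum_{i<j}x_ix_j. \]
Hence, by \eqref{eq:goal} and \eqref{eq:edges},
\[ e(G^*)\ge\sum_{i<j}n_in_j+xy-\Big(y^2+\sum_jx_j(n_j-y)-\sum_{i<j}x_ix_j\Big)\ge\sum_{i<j}n_in_j+D-m=e(G). \qedhere \]
\end{proof}

The rest of this section proves Proposition~\ref{prop:missing}.

\subsection{A clique of representatives}

By \eqref{eq:edges}, we have
\[ m+\Big(t_r(n)-\sum_{i<j}n_in_j\Big)=t+D\le 2t, \]
and both terms on the left are nonnegative. In particular, $m\le 2t\le s^2/5000$. If two parts differ in size by $d$, then balancing them increases $\sum_{i<j}n_in_j$ by $\floor{d^2/4}$. Thus $d^2\le 8t+1\le 9t$, and so $n_i\ge s-3\sqrt t\ge 0.97s$ for every $i$.

Let $H$ be the graph formed by the internal edges, and let $u$ be a vertex of maximum degree $\Delta$ in $H$. Moving $u$ to another part cannot reduce the number of internal edges, so for every $i$ we can choose $P_i\subseteq\Gamma(u)\cap V_i$ with $|P_i|=\Delta$. Let $P=\bigcup_iP_i$. As $G$ is $K_{r+1}$-free, no transversal of $P_1,\dots,P_r$ is a clique. By Lemma~\ref{lem:transversal},
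\begin{equation}\label{eq:P}
 P\text{ contains at least }\Delta^2\text{ missing pairs.}
\end{equation}
In particular, $\Delta\le\sqrt{2t}\le 0.02s$.

Let $M$ be a largest matching in $H$ subject to $|M|\le\lceil\sqrt D\rceil$, and put $k=|M|$. Then $1\le k\le 2\sqrt t\le 0.02s$, and
\begin{equation}\label{eq:D}
 D\le k\max(\Delta,4k).
\end{equation}
Indeed, this is trivial if $k=\lceil\sqrt D\rceil$, and otherwise it is Lemma~\ref{lem:matching}.

Define $Q=P\cup V(M)\cup\{u\}$, $Q_i=Q\cap V_i$ and $R_i=V_i\setminus Q$. Using $1\le\sqrt t\le 0.01s$, we get
\[ |Q_i|\le\Delta+2k+1\le 0.07s \qquad\text{and}\qquad |R_i|\ge 0.9s. \]
Write $m(Q)$ for the number of missing pairs inside $Q$. For $v\notin Q$, write $\mu(v)$ for the number of missing pairs joining $v$ to $Q$.

\begin{claim}\label{claim:clique}
There are pairwise adjacent vertices $v_1\in R_1,\dots,v_r\in R_r$ such that
\begin{equation}\label{eq:average}
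 m\ge m(Q)+\sum_j|R_j|\,\mu(v_j).
\end{equation}
\end{claim}
\begin{proof}
Choose the $v_j\in R_j$ uniformly and independently at random. The expected value of
\[ m(Q)+\sum_j|R_j|\,\mu(v_j)+\sum_{i<j:\ v_iv_j\notin E(G)}|R_i||R_j| \]
is exactly $m$, so for some choice this quantity is at most $m$. Since $|R_i||R_j|\ge 0.81s^2>m$, the last sum is empty for that choice.
\end{proof}

Fix these vertices, and let $h=\sum_j\mu(v_j)$. An internal edge inside $Q_i$ cannot form a $K_{r+1}$ with the vertices $v_j$, $j\ne i$. Therefore
\begin{equation}\label{eq:cover}
 \text{every edge of $H[Q]$ has an end that forms a missing pair with some $v_j$.}
\end{equation}
In particular, $h\ge k$.

\subsection{Counting the missing pairs}

\begin{proof}[Proof of Proposition~\ref{prop:missing}]
We first dispose of the case $\Delta<4k$ and $D>\Delta$, where there is a lot of room to spare. Here $D\le 4k^2\le 4h^2$ by \eqref{eq:D}. We also have $h\ge2$. This is clear if $k\ge 2$. If $k=1$, then $H$ has no two disjoint edges (as $\lceil\sqrt D\rceil\ge 2$) and is not a star, so its edges form a triangle. This triangle lies in $P\cup\{u\}\subseteq Q$, and \eqref{eq:cover} gives $h\ge 2$.

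By \eqref{eq:average}, $0.9sh\le m\le s^2/5000$, so $h\le s/4500$. Take $x=\floor{h/2}\ge h/3$ and $y=12h$. Then $1\le x\le y\le s/3$ and $xy\ge 4h^2\ge D$. Put $x_j=x$ for one smallest part $V_j$, and $x_i=0$ for $i\neq j$. The right-hand side of \eqref{eq:goal} is then at most
\[ y^2+xs\le 144h^2+0.5sh\le 0.9sh\le m, \]
as required.

\medskip
From now on, either $\Delta\ge 4k$, or $D=\Delta$, in which case $H$ is a star and $k=1$. Either way,
\[ D\le k\Delta\qquad\text{and}\qquad 2k-1\le\Delta. \]
For each $f\in M$, let $V_{i(f)}$ be the part containing $f$. Using \eqref{eq:cover}, \emph{mark} one missing pair that joins an end of $f$ to a representative $v_{j(f)}$; note that $j(f)\ne i(f)$. The other $h-k$ missing pairs between $Q$ and $\{v_1,\dots,v_r\}$ will be called \emph{surplus} pairs. We will prove \eqref{eq:goal} with
\[ x=k,\qquad y=\Delta,\qquad x_j=|\{f\in M: j(f)=j\}|. \]
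These satisfy the other conditions of the proposition. By \eqref{eq:average},
\begin{equation}\label{eq:outside}
 m\ge m(Q)+\sum_jx_j|R_j|+0.9s(h-k),
\end{equation}
so it remains to bound $m(Q)$.

For $f\in M$, define
\[ T_f=\begin{cases} Q_{j(f)}\setminus P &\text{if } f\cap P\ne\emptyset,\\ Q_{j(f)}\setminus V(M)&\text{if } f\cap P=\emptyset.\end{cases} \]
No pair joining $f$ to $T_f$ lies inside $P$. Also, $|T_f|\ge|Q_{j(f)}|-\Delta$, because $V_{j(f)}$ contains $\Delta$ vertices of $P$ and at most $2(k-1)\le\Delta$ vertices of $V(M)$.

Call $(f,w)$ a \emph{request} if $f\in M$, $w\in T_f$, and none of the three vertices of $f\cup\{w\}$ lies in a surplus pair. Each surplus pair has one vertex in $Q$, so it rules out at most $k+\max_j|Q_j|\le 0.09s$ choices of $(f,w)$. The number $N$ of requests therefore satisfies
\begin{equation}\label{eq:requests}
 N\ge\sum_jx_j(|Q_j|-\Delta)-0.09s(h-k).
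\end{equation}

\begin{claim}\label{claim:inside}
At least $N-\sum_{i<j}x_ix_j$ missing pairs lie inside $Q$ but not inside $P$.
\end{claim}
\begin{proof}
Say that a request $(f,w)$ is \emph{met} if $w$ forms a missing pair with an end of $f$. Such a pair lies inside $Q$ but not inside $P$. Both ends of $f$ are adjacent to the $r-2$ vertices $v_l$ with $l\notin\{i(f),j(f)\}$. As $G$ is $K_{r+1}$-free, the request is met whenever $w$ is also adjacent to these $r-2$ vertices. Since $w$ is in no surplus pair, this shows that
\begin{equation}\label{eq:met}
 (f,w)\text{ is met if $w$ is in no marked pair, or if its marked pair is }wv_{i(f)}.
\end{equation}
In particular, each request $(f,w)$ with $w\notin V(M)$ is met, and supplies a missing pair between $f$ and $w$.

Group the other requests by the unordered pair $\{f,g\}$, where $g$ is the edge of $M$ containing $w$. For such a request, $j(f)=i(g)\ne j(g)$, so there are at most $\sum_{i<j}x_ix_j$ groups. Moreover, $T_f$ meets $V(M)$, so $f$ meets $P$ and $w\notin P$. If a group has more than one request, there are thus two possibilities.
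\begin{itemize}
\item All its requests have the same first entry, say $f$. Then they are $(f,w)$ and $(f,w')$, where $g=ww'$. One of $w,w'$ is in no marked pair, so one of the requests is met, by \eqref{eq:met}.
\item It has requests $(f,w)$ and $(g,w')$. Then $f$ and $g$ both meet $P$, so $w$ and $w'$ are their only ends outside $P$, and the group has no further requests. Also, $j(g)=i(f)$, so $(f,w)$ is met, by \eqref{eq:met}.
\end{itemize}
So every group has at most two requests, and a group with two requests supplies a missing pair between $f$ and $g$. All the missing pairs supplied are distinct, and we lose at most one request per group.
\end{proof}

By \eqref{eq:P} and Claim~\ref{claim:inside}, $m(Q)\ge\Delta^2+N-\sum_{i<j}x_ix_j$. Substituting this and \eqref{eq:requests} into \eqref{eq:outside}, and using $|Q_j|+|R_j|=n_j$, we obtain
\[ m\ge\Delta^2+\sum_jx_j(n_j-\Delta)-\sum_{i<j}x_ix_j. \]
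This is \eqref{eq:goal}, so Proposition~\ref{prop:missing} and Theorem~\ref{thm:main} are proved.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $r\ge4$, Theorem~\ref{thm:main} becomes false if we take $\delta_r=\frac1{r(3r-2)}$, so the exponent of $r$ in our bound cannot be improved. To see this, let $q\ge r$, and let $G$ be the join of $r-4$ independent sets of size $3q$ and two blowups of $C_5$ with parts of size $q$. This graph is $K_{r+1}$-free, has $n=(3r-2)q$ vertices, and is $(n-3q)$-regular. Hence
\[ t_r(n)-e(G)\le\Big(\frac3{3r-2}-\frac1r\Big)\frac{n^2}2=\frac{n^2}{r(3r-2)}. \]
Every transversal of its $r+6$ parts induces a graph of chromatic number $r+2$, and so contains at least two internal edges of any $r$-partition. By Lemma~\ref{lem:transversal}, $D_r(G)\ge2q^2$.

On the other hand, an $n$-vertex pentagonal Tur\'an graph $G^*$ with $|X|=x$ and $|Y_1|=y$ has $x+2y\le\frac{n+x}r+1$. As $x\le y$, this gives
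\[ (3r-1)\sqrt{xy}\le(r-1)x+2ry\le n+r\le(3r-1)q. \]
Deleting the edges between $X$ and $Y_1$ makes $G^*$ $r$-partite, so $D_r(G^*)\le xy\le q^2<D_r(G)$.

We have not tried to optimize the constant $100$, and for $r=2$ the range obtained in \cite{EGS} is much larger than ours. It would be interesting to find the largest admissible $\delta_r$, and to know whether joins of several blowups of $C_5$ take over beyond that point.

\end{document}
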